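\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\mathcal{G}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}
\begin{document}

\title[Conservation of mass on inhomogeneous manifolds]
{Conservation of mass, uniqueness and interface blow up for doubly nonlinear
parabolic equations with inhomogeneous density on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when solutions of a doubly nonlinear parabolic equation with density on a
noncompact manifold can lose mass at infinity, or receive mass from there. For
each phenomenon we prove an optimal integral test which involves only volume
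growth. For the heat equation both tests reduce to Grigor'yan's criterion of
stochastic completeness. The first one proves a conjecture of S\"urig, and
Holopainen's conjecture on the $L^{p-1}$-Liouville property. The second one
yields a maximum principle and uniqueness of bounded solutions. In the setting
of Andreucci and Tedeev we find the exact threshold between finite speed of
propagation and interface blow up. For arbitrary densities we characterize
conservation of mass, by a Wiener test under Sobolev and Poincar\'e
inequalities, and on every manifold if $p=2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns nonnegative solutions of
\begin{alignat}{2}
\rho(x)u_t-\Delta_p(u^q)&=0\,,&\qquad&x\in M\,,\ t>0\,,\label{pde}\\
u(x,0)&=u_0(x)\,,&&x\in M\,.\label{init}
\end{alignat}
The Riemannian manifold $M$ is connected, noncompact and without boundary, with
dimension $N$ and volume $\mu$. The density $\rho$ is positive and continuous,
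$p>1$, $q>0$, and $\Delta_pv=\operatorname{div}(|\nabla v|^{p-2}\nabla v)$. Up to
a constant factor, the diffusion term is
$\operatorname{div}(u^{m-1}|\nabla u|^{p-2}\nabla u)$ with $m=1+(q-1)(p-1)$. We set
\[
\delta=q(p-1)-1=p+m-3\,,\qquad \sigma=\frac1q\,,\qquad
\theta=\frac{\sigma}{p-1}=\frac1{1+\delta}\,.
\]
We admit the degenerate case $\delta>0$, the singular case $\delta<0$, and
Trudinger's equation $\delta=0$. The mass of $u(t)$ is its norm $\|u(t)\|_1$ in
$L^1(\nu)$, where $\mathrm{d}\nu=\rho\di\mu$.

The question is whether mass can be exchanged with infinity. For the heat
equation on a complete manifold, Grigor'yan \cite{Gr} proved that it cannot if
the volume $V(r)$ of balls satisfies
\begin{equation}\label{grig}
\int^\infty\frac{r\di r}{\ln V(r)}=\infty\,.
\end{equation}
We extend this theorem to all the equations \eqref{pde}, with no assumption on
curvature or isoperimetry. Condition \eqref{grig} splits into two different
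tests, one against loss of mass and one against gain of mass.

Both proofs use the level sets of the solution together with those of the
distance. For the first test we split the flux through an annulus at a level
determined by the volume, and use the truncation estimate familiar from
\cite{BG}. For the second one the new tool is the family of test functions in
Lemma~\ref{l:test}. Its construction over doubling radii is modelled on the
iteration in \cite{Gr}, with steps in the value of the solution replacing steps
in time.

Let us recall what is known for $\rho=1$. Conservation of mass for the porous
medium equation was proved in \cite{GMP} on Cartan--Hadamard manifolds with a
quadratic lower bound on the Ricci curvature. The closest result to ours is due
to S\"urig \cite{Su}. He proved conservation for $\delta\ge0$ if
$V(r)\le\exp(Cr^{p/(p-1)})$, and for $\delta<0$ if $V(r)\le Cr^n$ with
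$p+n\delta>0$. He conjectured that for $\delta\ge0$ it is enough to assume
\begin{equation}\label{holo}
\int^\infty\Big(\frac r{\ln V(r)}\Big)^{p-1}\di r=\infty\,.
\end{equation}
Holopainen \cite{Ho} had conjectured in 2000 that under \eqref{holo} all
nonnegative $p$-superharmonic functions in $L^{p-1}(M)$ are constant; a partial
answer is given in \cite{Su}. We prove both conjectures. As to the gain of mass,
the weak maximum principle for $\Delta_p$ is known when
$\liminf_{r\to\infty} r^{-p}\ln V(r)<\infty$, see \cite{PRS}. For $p=2$,
uniqueness of bounded solutions is equivalent to stochastic completeness
\cite{GIMP}; see \cite{BHSW} for graphs, and \cite{EK} for the role of the
density in $\R^N$.

A density which decays fast can drive the interface to infinity in finite time.
This was discovered in \cite{KK}, and extended to doubly degenerate equations in
\cite{Te}. On manifolds with suitable isoperimetric properties, Andreucci and
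Tedeev \cite{AT} described the possible regimes by means of the function
\begin{equation}\label{psi}
\psi(R)=\rho(R)^{1+\delta}V(R)^\delta R^p\,.
\end{equation}
For $\delta>0$ they proved finite speed of propagation when $\psi$ increases to
infinity. They proved interface blow up when
$\int^\infty(r^p\rho)^s\psi^{1/\delta}\di r/r$ converges for all $s$ near $0$.
These conditions leave a gap. We show that the exact threshold is the
convergence of $\int^\infty\psi^{1/(1+\delta)}\di r/r$, and that the same integral
governs extinction when $\delta<0$.

\subsection{Assumptions}
Each theorem uses only the hypotheses quoted in its statement. When $M$ is
complete, $d(x)$ is the distance from a fixed point, $B_R=\{d\le R\}$ and
$V(R)=\mu(B_R)$. Positive constants are denoted by $\gamma$, $\gamma_0$. They may
depend on the data fixed in each proof, but not on radii, levels or
approximating domains.

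\subsubsection{Volume growth conditions}
The volume tests only require a function $\ell:M\to[0,\infty)$ such that
\begin{equation}\label{ell}
\ell\ \text{is proper and locally Lipschitz}\,,\qquad
|\nabla\ell|^p\le\rho\quad\text{a.e.}
\end{equation}
We write
\[
W(R)=\nu(\{\ell\le R\})\,,\qquad L(R)=\ln(e+W(R))\,.
\]
If $M$ is complete and $\rho=1$, one takes $\ell=d$, so that $W=V$. In general
one can take the distance for the metric multiplied by $\rho^{2/p}$, if this
metric is complete.

\subsubsection{Embedding conditions}
In Theorems \ref{t:thr} and \ref{t:wie} we assume that $M$ is complete, and that
for some $\chi>1$, all $R\ge1$ and all $f\in C_c^\infty(M)$
\begin{equation}\label{sob}
\begin{gathered}
V(2R)\le\gamma V(R)\,,\\
\Big(\frac1{V(R)}\int_{B_R}|f|^{p\chi}\di\mu\Big)^{\frac1\chi}
\le\gamma\frac{R^p}{V(R)}\int_M|\nabla f|^p\di\mu\,.
\end{gathered}
\end{equation}
The geometric hypotheses of \cite{AT} imply \eqref{sob} with $\chi=N/(N-p)$: it
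suffices to restrict to $B_R$ the weighted Sobolev inequality in
\cite[Lemma 2.6]{AT}. In Theorem~\ref{t:wie} we also need, for smooth $f$,
\begin{equation}\label{poi}
\inf_{c\in\R}\int_{B_R}|f-c|^p\di\mu\le\gamma R^p\int_{B_{2R}}|\nabla f|^p\di\mu\,,
\qquad R\ge1\,.
\end{equation}
Both conditions hold in $\R^N$ if $p<N$. We use the notation
\[
g(R)=\Big(\frac{R^p}{V(R)}\Big)^{\frac1{p-1}}\,,\qquad g_k=g(2^k)\,,\qquad
A_k=\{2^k\le d\le2^{k+1}\}\quad(k\ge1)\,,
\]
and $A_0=B_2$, $g_0=g(1)$.

\subsubsection{Density condition}
Only Theorem~\ref{t:thr} restricts the oscillation of $\rho$, by requiring
\begin{equation}\label{dens}
\rho(x)\le\gamma\rho(y)\qquad\text{if }R\le d(x),d(y)\le2R\,,\ R\ge1\,.
\end{equation}
Then $\rho(R)$ in \eqref{psi} stands for the maximum of $\rho$ on $\{d=R\}$. Note
that $\psi^\theta=\rho Vg^\sigma$.

\subsubsection{Solutions}
A \emph{weak solution} in $M\times(0,T)$ is a bounded function $u\ge0$ with
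$u\in C([0,T];L^1_{\rm loc})$, $u^q\in L^p(0,T;W^{1,p}_{\rm loc})$, $u(0)=u_0$, and
\begin{equation}\label{weak}
\Big[\int_Mu\zeta\di\nu\Big]_0^t
+\int_0^t\!\!\int_M\big\{-\rho u\zeta_\tau
+|\nabla u^q|^{p-2}\nabla u^q\cdot\nabla\zeta\big\}\di\mu\di\tau=0
\end{equation}
for $t\le T$ and all Lipschitz $\zeta\ge0$ with compact support in
$M\times[0,T]$. For subsolutions and supersolutions, $=$ is replaced by $\le$ and
$\ge$ respectively.

We take for granted the following standard theory; see \cite{AL,Ot}, and
\cite{AT,Su2} for manifolds. Let $D$ run over an exhaustion of $M$ by smooth
relatively compact domains. For bounded $u_0\ge0$, implicit time discretization
gives a solution $u_D$ in $D$ with zero lateral data. It lies below every weak
supersolution with larger initial datum, and $u_0\mapsto u_D(t)$ is an order
preserving contraction in $L^1(\nu)$. The $u_D$ increase to a weak solution
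$u(t)=S(t)u_0$, the \emph{minimal solution}. By contraction, $S(t)$ extends to
all $0\le u_0\in L^1(\nu)$. These are the solutions studied in \cite{AT}. We call
\eqref{pde} \emph{conservative} if
\[
\|S(t)u_0\|_1=\|u_0\|_1\qquad\text{for all }t>0\,,\ 0\le u_0\in L^1(\nu)\,.
\]
For the local theory of $p$-superharmonic functions we refer to \cite{HKM}.

\subsection{Main results}
The first result is the test against loss of mass.

\begin{theorem}\label{t:cons}
Assume \eqref{ell}. Equation \eqref{pde} is conservative in each of the following
cases:

i) $\delta>0$, with no restriction on the volume;

ii) $\delta=0$ and
\begin{equation}\label{A0}
\int^\infty\Big(\frac r{L(r)}\Big)^{p-1}\di r=\infty\,;
\end{equation}

iii) $\delta<0$ and
\begin{equation}\label{A1}
\int^\infty\big(r^pW(r)^\delta\big)^{\frac1{1+\delta}}\frac{\mathrm{d}r}r=\infty\,.
\end{equation}
\end{theorem}

For $\rho=1$, cases i) and ii) contain the conjecture of \cite{Su}; see
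Remark~\ref{r:class}. Holopainen's conjecture follows.

\begin{theorem}\label{t:holo}
Let $M$ be complete, and let \eqref{A0} hold with $L=\ln(e+V)$. Then every
nonnegative $p$-superharmonic function in $L^{p-1}(M)$ is constant.
\end{theorem}

In the test against gain of mass the exponent is $1/(p-1)$, whatever the value of
$q$.

\begin{theorem}\label{t:max}
Assume \eqref{ell} and
\begin{equation}\label{B}
\int^\infty\Big(\frac r{L(r)}\Big)^{\frac1{p-1}}\di r=\infty\,.
\end{equation}

i) Every weak subsolution of \eqref{pde}--\eqref{init} satisfies
\begin{equation}\label{maxp}
\int_M(u(t)-c)_+\di\nu\le\int_M(u_0-c)_+\di\nu\,,\qquad c\ge0\,,\ 0<t\le T\,.
\end{equation}

ii) If \eqref{pde} is conservative, in particular if $\delta>0$, then for each
$0\le u_0\in L^1(\nu)\cap L^\infty$ there is exactly one weak solution.

iii) Let $v\in C(M)\cap W^{1,p}_{\rm loc}(M)$ be bounded above. If
$\Delta_pv\ge c\rho$ in $\{v>a_0\}$ for some $c>0$, $a_0\in\R$, then $v\le a_0$.
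\end{theorem}

Next comes the exact threshold in the setting of \cite{AT}.

\begin{theorem}\label{t:thr}
Assume \eqref{sob} and \eqref{dens}, and set
\[
\mathcal I=\int_1^\infty\psi(r)^{\frac1{1+\delta}}\frac{\mathrm{d}r}r\,.
\]
Let $u$ be the minimal solution with a bounded, compactly supported datum
$u_0\not\equiv0$.

i) If $\mathcal I=\infty$, then \eqref{pde} is conservative. If also $\delta>0$,
the support of $u$ is bounded over every finite time interval.

ii) If $\mathcal I<\infty$, the mass of every minimal solution with datum in
$L^1(\nu)$ tends to $0$ as $t\to\infty$. If $\delta>0$, the support of $u(t)$ is
unbounded for all large $t$. If $\delta<0$, then $u(t)\equiv0$ for all large $t$.
\end{theorem}

Finally we allow any density. The equation then ignores the values of $\rho$ on
sets of small capacity. For compact $E$, let $\capa_p(E)$ be the infimum of
$\int_M|\nabla\varphi|^p\di\mu$ over $\varphi\in C_c^\infty(M)$ with
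$\varphi\ge1$ on $E$.

\begin{theorem}\label{t:wie}
Assume \eqref{sob} and \eqref{poi}. Equation \eqref{pde} fails to be conservative
if and only if there are compact, possibly empty, sets $E_k\subset A_k$ with
\begin{equation}\label{wie}
\sum_{k=1}^\infty\big\{g_k^{p-1}\capa_p(E_k)+g_k^\sigma\,\nu(A_k\setminus E_k)\big\}
<\infty\,.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:two}
Let $p=2$, so that $q=m>0$, and let $M$, $\rho$ be arbitrary. If $M$ is parabolic,
\eqref{pde} is conservative. Otherwise let $G$ be the Green potential of some
$0\le f_0\in C_c(M)$, $f_0\not\equiv0$. Then $\rho u_t=\Delta u^m$ is conservative
if and only if the linear equation
\[
\rho\,G^{\frac1m-1}v_t=\Delta v
\]
is conservative, that is, stochastically complete.
\end{theorem}

\begin{remark}
Criteria with thin exceptional sets, like \eqref{wie}, are known for linear
Schr\"odinger operators \cite{Ba,GH}. For $p=2$, the integral in \eqref{A1}
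appears in a conjecture of \cite{GSV} on the inequality $\Delta v+v^\sigma\le0$.
We do not obtain an analogue of Theorem~\ref{t:two} for $p\ne2$, nor uniqueness
for general bounded data of infinite mass.
\end{remark}

\subsection{Examples}
We first show that the three volume tests are optimal, even at the logarithmic
scale. Let $\rho=1$, and let $M$ be a model manifold whose spheres have area
$\Sigma(r)=V'(r)$. When it is finite, the function
$z(r)=\int_{\max(r,1)}^\infty\Sigma^{-1/(p-1)}$ is $p$-superharmonic. By
Lemma~\ref{l:super} below, all mass is lost if
$\int^\infty z^\sigma\Sigma\di r<\infty$. We prescribe $\Sigma$ for large $r$.

a) Let $\delta=0$ and $\Sigma=\exp(r^{p/(p-1)}(\ln r)^b)$. Both $z^\sigma\Sigma$
and the integrand in \eqref{A0} are comparable to $r^{-1}(\ln r)^{-b(p-1)}$. Thus
\eqref{pde} is conservative exactly when \eqref{A0} holds.

b) Let $\delta<0$ and $\Sigma=r^{n-1}(\ln r)^b$, $n>p$. Then $z$ is comparable to
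$g$, and $z^\sigma\Sigma$ to the integrand in \eqref{A1}. Thus \eqref{pde} is
conservative exactly when \eqref{A1} holds.

c) Let $\Sigma=\exp(r^p(\ln r)^b)$, so that \eqref{B} means $b\le p-1$. If
$b>p-1$, then $y(r)=\int_r^\infty(V/\Sigma)^{1/(p-1)}$ is finite and
$-\Delta_py=1$. For small $\eps>0$, the function $u=(1+(\eps t-y)_+)^\sigma$ is a
weak subsolution in $M\times(0,1)$. It violates \eqref{maxp} with $c=1$.

Next let $M=\R^N$, $p<N$, $\delta>0$, and for large $|x|$
\[
\rho(x)=|x|^{-\alpha}(\ln|x|)^{-b}\,,\qquad\alpha_*=\frac{N\delta+p}{1+\delta}\,.
\]
By Theorem~\ref{t:thr}, the interface blows up if and only if $\alpha>\alpha_*$,
or $\alpha=\alpha_*$ and $b>1$. For $\alpha=\alpha_*$ and $0<b\le1$ the support
stays bounded although $\psi(R)\to0$. Theorem~\ref{t:max} applies if $\alpha<p$,
or $\alpha=p$ and $b\le p-1$.

\subsection{Plan of the paper}
Section~\ref{s:aux} collects four lemmas. Theorems \ref{t:cons} and \ref{t:holo}
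are proved in Section~\ref{s:cons}, and Theorem~\ref{t:max} in
Section~\ref{s:max}. Sections \ref{s:thr}, \ref{s:wie} and \ref{s:two} contain the
proofs of Theorems \ref{t:thr}, \ref{t:wie} and \ref{t:two} respectively.

\section{Auxiliary results}\label{s:aux}

Let $u$ be the minimal solution with datum $u_0\in L^1(\nu)\cap L^\infty$. Then
\begin{gather}
\|u(t)\|_1\ \text{and}\ \|u(t)\|_\infty\ \text{are nonincreasing}\,,\label{mono}\\
\int_0^\infty\!\!\int_{\{u^q\le k\}}|\nabla u^q|^p\di\mu\di t\le k\|u_0\|_1\,,
\qquad k>0\,.\label{trunc}
\end{gather}
To get \eqref{trunc}, test the equation for $u_D$ with $\min(u_D^q,k)$, whose
primitive with respect to $u_D$ is at most $ku_D$, and use lower semicontinuity.
In particular $\nabla u^q\in L^p(M\times(0,\infty))$.

\begin{lemma}\label{l:super}
If $L^\sigma(\nu)$ contains a nonconstant $p$-superharmonic function $z\ge0$, then
$\|S(t)u_0\|_1\to0$ as $t\to\infty$, for all $0\le u_0\in L^1(\nu)$.
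\end{lemma}

\begin{proof}
Replace $z$ by $\min(z-\inf z,1)$. This is a bounded weak supersolution in
$L^\sigma(\nu)$, with essential infimum $0$. By the strong minimum principle it is
bounded away from $0$ on compact sets. By contraction we may assume $u_0$ bounded
with compact support. Then $u_0^q\le\gamma z$, and by comparison
$u(t)^q\le\gamma z$ for all $t$.

By \eqref{trunc} there are $t_n\to\infty$ with $\nabla u^q(t_n)\to0$ in $L^p(M)$.
A subsequence of $u^q(t_n)$ converges a.e.\ to a constant. This constant is at
most $\gamma z$, so it is $0$. We conclude by dominated convergence and
\eqref{mono}.
\end{proof}

For $\kappa>0$ and $0\le f\in C_c(M)$, let $w_D\in W_0^{1,p}(D)$ be the
nonnegative solution in $D$ of
\begin{equation}\label{res}
-\Delta_pw+\kappa\rho w^\sigma=f\,.
\end{equation}
The $w_D$ increase to a bounded continuous solution $w=w[\kappa,f]$ in $M$, and
\[
\Phi[\kappa,f]:=\int_Mf\di\mu-\kappa\int_Mw^\sigma\di\nu\ge0\,.
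\]
The resolvents $J_\lambda h=w[1/\lambda,\rho h/\lambda]^\sigma$ extend to
contractions of the positive cone of $L^1(\nu)$. The generation and approximation
theorems of \cite{CL,BP} give
\begin{equation}\label{CL}
S(t)h=\lim_{n\to\infty}(J_{t/n})^nh\,,\qquad
\|S(t)J_\lambda h-J_\lambda h\|_1\le\frac t\lambda\|h-J_\lambda h\|_1\,.
\end{equation}

\begin{lemma}\label{l:res}
Equation \eqref{pde} is conservative if and only if $\Phi[\kappa,f]=0$ for all
$\kappa$ and $f$.
\end{lemma}

\begin{proof}
If $\Phi$ always vanishes, the resolvents preserve mass, and by \eqref{CL} so does
$S(t)$. Conversely, let \eqref{pde} be conservative. Set $w=w[\kappa,f]$,
$u(t)=S(t)w^\sigma$, and
\[
H=\rho^{-1}\Delta_pw=\kappa w^\sigma-f/\rho\,,\qquad H_t=(u(t)-w^\sigma)/t\,.
\]
Then $\int H_t\di\nu=0$, and $\|H_t\|_1\le\|H\|_1$ by \eqref{CL}.

Testing the equations for $w$ and $w_D$ with $w_D$ shows that
$\|\nabla w_D\|_{L^p}\to\|\nabla w\|_{L^p}$. The implicit scheme in $D$, started at
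$w_D^\sigma$, does not increase $\int|\nabla u^q|^p\di\mu$. Hence
$\|\nabla u^q(t)\|_{L^p}\le\|\nabla w\|_{L^p}$. Since $u(t)\to w^\sigma$ as
$t\to0$, uniform convexity gives $\nabla u^q(t)\to\nabla w$ in $L^p$. By
\eqref{weak},
\[
\int_MH_t\eta\di\nu\to\int_MH\eta\di\nu\,,\qquad\eta\in C_c^\infty(M)\,.
\]
Given $\eps>0$, choose $|\eta|\le1$ with $\int H\eta\di\nu>\|H\|_1-\eps$. For small
$t$, the integrals of $|H_t|$ and $|H|$ outside $\supp\eta$ are less than $\eps$.
Therefore $-\Phi=\int H\di\nu=\lim_{t\to0}\int H_t\di\nu=0$.
\end{proof}

\begin{lemma}[Test functions]\label{l:test}
Assume \eqref{ell} and \eqref{B}. Let $a<b$ and $\eps,\tau,R_0>0$. There are a
function $\omega\ge0$ on $M$ with $\int\omega\di\nu\le2$, and a Lipschitz function
$\zeta:(-\infty,b]\times[0,\infty)\to[0,1]$, such that:

i) $\zeta(s,r)$ is nondecreasing in $s$, and vanishes if $s\le a$ or if $r$ is
large;

ii) $\zeta(s,r)=1$ if $s\ge a+\eps$ and $r\le R_0$;

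iii) for all $v\in W^{1,p}_{\rm loc}(M)$ with $v\le b$, a.e.\ in $M$,
\begin{equation}\label{test}
|\nabla v|^{p-2}\nabla v\cdot\nabla[\zeta(v,\ell)]
\ge-\tau\rho\,\big(\zeta(v,\ell)+\omega\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge0$ define
\[
R_k=2^kR_0\,,\qquad L_k=L(R_{k+1})+k+1\,,\qquad
\lambda_k=\Big(\frac{\tau R_k^p}{2^pL_k}\Big)^{\frac1{p-1}}\,,
\]
and $h_0=a$, $h_{k+1}=h_k+\lambda_k$. Since $L$ is nondecreasing and
$R_k^p/(k+1)\to\infty$,
\[
\lambda_k\ge\gamma_0\min\Big\{1,\int_{R_{k+1}}^{R_{k+2}}
\Big(\frac r{L(r)}\Big)^{\frac1{p-1}}\di r\Big\}
\]
with $\gamma_0$ independent of $k$. Thus $h_k\to\infty$ by \eqref{B}.

Let $\omega_k=(e^{L_k}-1)^{-1}$. Put $\omega=\omega_k$ on $\{R_k<\ell\le R_{k+1}\}$,
and $\omega=0$ on $\{\ell\le R_0\}$. Then
$\int\omega\di\nu\le2\sum e^{-L_k}W(R_{k+1})\le2\sum e^{-k-1}\le2$.

Let $\Psi_k(y)=\omega_k(e^{L_ky}-1)$ for $0\le y\le1$, extended by $0$ for $y<0$
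and by $1$ for $y>1$. On $(0,1)$ we have $\Psi_k'=L_k(\Psi_k+\omega_k)$. Set
$\zeta_{-1}(s,r)=\min\{1,(s-a)_+/\eps\}$ and, for $r\ge R_k$,
\[
\zeta_k(s,r)=\Psi_k\Big(1+\frac{s-h_k}{\lambda_k}
-2\min\Big\{\frac r{R_k}-1,1\Big\}\Big)\,.
\]
Note that $\zeta_k(s,R_k)=1$ for $s\ge h_k$. For $r\ge R_{k+1}$, the function
$\zeta_k$ does not depend on $r$, and it vanishes when $s\le h_{k+1}$. Define
\[
\zeta=\zeta_{-1}\ \text{ if }r\le R_0\,,\qquad
\zeta=\min\{\zeta_{-1},\dots,\zeta_k\}\ \text{ if }R_k<r\le R_{k+1}\,.
\]
The definitions match at $r=R_k$, because there $\zeta_k=1$ if $s\ge h_k$, and
$\zeta_{k-1}=0$ if $s\le h_k$. Once $h_k\ge b$, we have $\zeta=0$ for $r\ge R_k$.
Hence $\zeta$ is Lipschitz and satisfies i) and ii).

The domain of $\zeta$ splits into finitely many Borel sets, on each of which
$\zeta$ agrees with a smooth function. By locality of the gradient we may compute
$\nabla[\zeta(v,\ell)]$ with that function. If it is independent of $r$, it is
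nondecreasing in $s$, and the left hand side of \eqref{test} is nonnegative.
Otherwise $R_k<r\le R_{k+1}$, and it is the exponential branch of $\zeta_k$. There
$\zeta_s>0$ and
\[
\frac{|\zeta_r|^p}{\zeta_s^{p-1}}
=\frac{2^p\lambda_k^{p-1}}{R_k^p}\,L_k(\zeta+\omega_k)=\tau(\zeta+\omega_k)\,.
\]
By \eqref{ell}, the left hand side of \eqref{test} is then at least
\[
\zeta_s|\nabla v|^p-|\zeta_r|\rho^{\frac1p}|\nabla v|^{p-1}
\ge-\rho\frac{|\zeta_r|^p}{\zeta_s^{p-1}}\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:est}
Assume \eqref{sob}, and let $0\le f\in C_c(M)$, $f\not\equiv0$.

i) $g_k\to0$ as $k\to\infty$.

ii) There is a positive continuous solution $z$ of $-\Delta_pz=f$ with
$z\le\gamma g(d)$ for large $d$, and $w[\kappa,f]\le z$ for all $\kappa$.

iii) Let $w=w[\kappa,f]$ and
$F(r)=\int_Mf\di\mu-\kappa\int_{B_r}w^\sigma\di\nu$. For each $s>0$ there is $n>0$
such that, for large $R$ and $R\le r<r'\le2R$,
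\begin{equation}\label{flux}
F(r')\le\gamma\Big(\frac R{r'-r}\Big)^ng(R)^{1-p}
\Big(\frac1{V(R)}\int_{\{r<d<r'\}}w^s\di\mu\Big)^{\frac{p-1}s}\,.
\end{equation}
\end{lemma}

\begin{proof}
i) Let $\Gamma_j=g_1+\dots+g_j$. Take the function which is $1$ on $B_2$, decreases
linearly in $d$ by $g_k/\Gamma_j$ across $A_k$ for $1\le k\le j$, and vanishes
farther out. Its $p$-energy is at most $\gamma\Gamma_j^{1-p}$. By \eqref{sob} with
$R=1$, the sums $\Gamma_j$ are bounded.

For ii) and iii), let $h=(r'-r)/5$, and let $v\ge0$ be $p$-subharmonic in
$\{r<d<r'\}$. For $\eta\ge0$ supported in this annulus we have Caccioppoli's
inequality
\begin{equation}\label{cacc}
\int_M\eta^p|\nabla v|^p\di\mu\le p^p\int_Mv^p|\nabla\eta|^p\di\mu\,.
\end{equation}
The standard Moser iteration based on \eqref{sob} (see \cite[Chapter 3]{HKM})
gives, for every $s>0$,
\begin{equation}\label{mv}
\sup_{\{r+h<d<r'-h\}}v^s\le\gamma\Big(\frac Rh\Big)^{\frac{p\chi}{\chi-1}}
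\frac1{V(R)}\int_{\{r<d<r'\}}v^s\di\mu\,.
\end{equation}

ii) Let $z_D\in W_0^{1,p}(D)$ solve $-\Delta_pz_D=f$ in $D$. Then $w_D\le z_D$ and
$\int|\nabla\min(z_D,k)|^p\di\mu\le\gamma k$. By \eqref{sob},
\[
\mu(\{z_D>k\}\cap B_R)\le\gamma V(R)\,\big(g(R)/k\big)^{(p-1)\chi}\,.
\]
Since $\chi>1$, the mean of $z_D^{p-1}$ over $B_R$ is at most $\gamma g(R)^{p-1}$.
Extended by zero, $z_D$ is $p$-subharmonic outside $\supp f$. Thus \eqref{mv} gives
$z_D\le\gamma g(d)$ for large $d$. By comparison the $z_D$ are uniformly bounded
on balls, and their increasing limit is the required $z$.

iii) Let $\eta$ decrease linearly in $d$ from $1$ on $B_{r+2h}$ to $0$ outside
$B_{r+3h}$. Test \eqref{res} with $\eta$, and use H\"older's inequality and
\eqref{cacc}:
\[
F(r')\le\int_M|\nabla w|^{p-1}|\nabla\eta|\di\mu
\le\gamma h^{-p}V(R)\sup_{\{r+h<d<r'-h\}}w^{p-1}\,.
\]
Now \eqref{flux} follows from \eqref{mv}.
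\end{proof}

\section{Proof of the conservation of mass}\label{s:cons}

\begin{proof}[Proof of Theorem~\ref{t:cons}]
By contraction we may take $u_0\in L^1(\nu)\cap L^\infty$. Write $w=u^q$ and
$K=\|u_0\|_\infty^q$. Suppose that for some $T>0$
\[
4\beta:=\|u_0\|_1-\|u(T)\|_1>0\,.
\]
We bound from below the integral of $u$ over $Q_R=\{R<\ell<2R\}\times(0,T)$.

Take $\zeta=\min\{1,(2-\ell/R)_+\}$ in \eqref{weak}. By \eqref{ell}, for all large
$R$,
\begin{equation}\label{c1}
2\beta R\le\iint_{Q_R}|\nabla w|^{p-1}\rho^{\frac1p}\di\mu\di t\,.
\end{equation}
By H\"older's inequality and \eqref{trunc}, the set $\{w\le k\}$ contributes at most
\[
\big(k\|u_0\|_1\big)^{\frac{p-1}p}\big(TW(2R)\big)^{\frac1p}
\]
to this integral. We choose $k$ so that this quantity equals $\beta R$, that is
\begin{equation}\label{c2}
k=\gamma_0\Big(\frac{R^p}{W(2R)}\Big)^{\frac1{p-1}}\,.
\end{equation}
Then $\{w>k\}$ contributes at least $\beta R$; in particular $k<K$. Since
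$w^{\theta(p-1)}=u$, H\"older's inequality gives
\begin{equation}\label{c3}
(\beta R)^p\le Y^{p-1}\iint_{Q_R}u\di\nu\di t\,,\qquad
Y=\iint_{\{w>k\}}\frac{|\nabla w|^p}{w^\theta}\di\mu\di t\,.
\end{equation}
Apply \eqref{trunc} on each of the sets $\{2^jk<w\le2^{j+1}k\}$. We find
\[
Y\le2\|u_0\|_1\sum_{j\ge0,\ 2^jk<K}(2^jk)^{1-\theta}\le
\begin{cases}
\gamma\,,&\delta>0\,,\\
\gamma(1+\ln(K/k))\,,&\delta=0\,,\\
\gamma k^{1-\theta}\,,&\delta<0\,.
\end{cases}
\]
By \eqref{c2}, $1+\ln(K/k)\le\gamma L(2R)$ for $R\ge1$. Also
$1-\theta=\delta\theta$. Hence \eqref{c3} becomes
\begin{equation}\label{c4}
\gamma\iint_{Q_R}u\di\nu\di t\ge
\begin{cases}
R^p\,,&\delta>0\,,\\
R^pL(2R)^{1-p}\,,&\delta=0\,,\\
\big(R^pW(2R)^\delta\big)^\theta\,,&\delta<0\,.
\end{cases}
\end{equation}
The sets $Q_{2^j}$ are disjoint, so by \eqref{mono} the left hand sides have a
finite sum over $R=2^j$. This is absurd if $\delta>0$. If $\delta\le0$, the right
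hand side dominates a constant times the integral over $(2R,4R)$ of the integrand
in \eqref{A0}, respectively \eqref{A1}, because $W$ is nondecreasing. The sum
diverges, which is again a contradiction.
\end{proof}

\begin{remark}\label{r:class}
The proof uses only \eqref{weak}, \eqref{mono} and \eqref{trunc}. The solutions in
\cite{Su} are bounded and have $u^q\in L^p(0,T;W^{1,p}(M))$. They satisfy
\eqref{mono}, as recalled there, and \eqref{trunc}, since $\min(u^q,k)$ is an
admissible test function. Thus the proof applies to them directly.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:holo}]
As in \cite{Su}, we go through Trudinger's equation. Take $\rho=1$, $\ell=d$ and
$q=1/(p-1)$, so that $\delta=0$ and $\sigma=p-1$. By Theorem~\ref{t:cons} the
equation is conservative. Lemma~\ref{l:super} then excludes nonconstant
$p$-superharmonic functions $z\ge0$ in $L^{p-1}(M)$.
\end{proof}

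\section{Proof of the maximum principle and of uniqueness}\label{s:max}

i) Fix $\eps,R_0>0$. Let $a=c+\eps$ and $b>\max\{a,\sup u\}$, and let $\Lambda$ be
the maximum of $(qs^{q-1})^{p-1}$ for $a\le s\le b$. Take $\zeta$ from
Lemma~\ref{l:test} with $\tau=\eps/\Lambda$, and set
\[
v=u-\eps t\,,\qquad Z(s,r)=\int_{-\infty}^s\zeta(y,r)\di y\,.
\]
Then $\rho v_t+\eps\rho\le\Delta_pu^q$ weakly. Since $a>0$, the function
$\max(v,a)$ belongs to $L^p(0,T;W^{1,p}_{\rm loc})$. So does $\zeta(v,\ell)$, which
has compact support in $M\times[0,T]$. On $\{v>a\}$,
\[
|\nabla u^q|^{p-2}\nabla u^q=(qu^{q-1})^{p-1}|\nabla v|^{p-2}\nabla v\,.
\]
We test the inequality with $\zeta(v,\ell)$. The time derivative is treated as
usual, by backward differences and the convexity of $Z$ in $s$. From \eqref{test}
we get
\begin{multline*}
\int_MZ(v(t),\ell)\di\nu+\eps\int_0^t\!\!\int_M\zeta(v,\ell)\di\nu\di t'\\
\le\int_MZ(u_0,\ell)\di\nu
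+\eps\int_0^t\!\!\int_M\big(\zeta(v,\ell)+\omega\big)\di\nu\di t'\,.
\end{multline*}
The integrals of $\zeta$ are finite and cancel. Moreover $Z(s,r)\le(s-c)_+$, and
$Z(s,r)\ge(s-c-2\eps)_+$ for $r\le R_0$. Hence
\[
\int_{\{\ell\le R_0\}}(u(t)-\eps t-c-2\eps)_+\di\nu
\le\int_M(u_0-c)_+\di\nu+2\eps t\,.
\]
Let $\eps\to0$ and then $R_0\to\infty$ to obtain \eqref{maxp}.

ii) Any weak solution satisfies $u(t)\ge S(t)u_0$. By \eqref{maxp} with $c=0$, also
$\|u(t)\|_1\le\|u_0\|_1=\|S(t)u_0\|_1$. Thus $u(t)=S(t)u_0$.

iii) Use Lemma~\ref{l:test} with $a=a_0+\eps$, $b>\max\{a,\sup v\}$ and $\tau<c$.
The function $\zeta(v,\ell)$ has compact support in $\{v>a_0\}$. Testing with it
gives $(c-\tau)\int\zeta(v,\ell)\di\nu\le2\tau$, whence
\[
\nu(\{v\ge a_0+2\eps\,,\ \ell\le R_0\})\le\frac{2\tau}{c-\tau}\,.
\]
Let $\tau\to0$. Since $\eps$ and $R_0$ are arbitrary, $v\le a_0$.\qed

\section{Finite speed of propagation, interface blow up and extinction}\label{s:thr}

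Set $a_k=\psi(2^k)^\theta=\rho(2^k)V(2^k)g_k^\sigma$. By \eqref{sob} and
\eqref{dens}, $\mathcal I<\infty$ if and only if $\sum a_k<\infty$.

\subsection{The case $\mathcal I=\infty$}
Let $w=w[\kappa,f]$, and let $F$ be as in Lemma~\ref{l:est}. It is nonincreasing,
with limit $\Phi[\kappa,f]\ge0$. From \eqref{flux} with $s=\sigma$ and from
\eqref{dens},
\begin{equation}\label{f1}
F(r')\le\gamma\Big(\frac R{r'-r}\Big)^n\frac{(F(r)-F(r'))^{1+\delta}}{\psi(R)}\,,
\qquad R\le r<r'\le2R\,.
\end{equation}
In particular $F_k=F(2^k)$ satisfies, for large $k$,
\begin{equation}\label{f2}
F_k-F_{k+1}\ge\gamma_0a_kF_{k+1}^\theta\ge\gamma_0a_k\Phi^\theta\,.
\end{equation}
Summing over $k$ gives $\Phi=0$. By Lemma~\ref{l:res}, \eqref{pde} is conservative.

Now let $\delta>0$, so that $\theta<1$. We claim that $w$ has compact support.
Otherwise $F_k>0$ for all $k$. By \eqref{f1}, the numbers $Y_j=F(2R-2^{-j}R)$
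satisfy
\[
Y_{j+1}\le\gamma2^{jn}\psi(R)^{-1}Y_j^{1+\delta}\,.
\]
By the lemma on fast geometric convergence \cite[Chapter II, Lemma 5.6]{LSU},
$F(2R)=0$ if $F(R)^\delta\le\gamma_0\psi(R)$. So for large $k$ we must have
\begin{equation}\label{f3}
F_k^{1-\theta}\ge\gamma_0a_k\,.
\end{equation}
We deduce that
\begin{equation}\label{f4}
F_k^{1-\theta}-F_{k+1}^{1-\theta}\ge\gamma_0a_k\,.
\end{equation}
Indeed, if $F_{k+1}\le F_k/2$ this follows from \eqref{f3}. If $F_{k+1}>F_k/2$ it
follows from \eqref{f2}, since the left hand side is at least
$(1-\theta)F_k^{-\theta}(F_k-F_{k+1})$. But \eqref{f4} contradicts
$\sum a_k=\infty$, and the claim is proved.

Given $T$, fix $\kappa<1/(\delta T)$ and a domain $D\supset\supp u_0$. Let
$y\in W_0^{1,p}(D)$ solve $-\Delta_py=c$, with the constant $c$ so large that
$y\ge u_0^q$. Choose $f\ge c+\kappa\rho y^\sigma$ in $D$. Then
$w=w[\kappa,f]\ge y\ge u_0^q$. Since $\Delta_pw\le\kappa\rho w^\sigma$, the function
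\[
(1-\delta\kappa t)^{-1/\delta}\,w(x)^\sigma
\]
is a weak supersolution in $M\times(0,T)$. Thus $\supp u(t)\subset\supp w$ for
$t\le T$.

\subsection{The case $\mathcal I<\infty$}
The function $z$ of Lemma~\ref{l:est} satisfies
$\int z^\sigma\di\nu\le\gamma\sum a_k<\infty$. By Lemma~\ref{l:super}, the mass of
every minimal solution with integrable datum tends to $0$.

Let $\delta>0$. For $\lambda>1$, the minimal solution with datum $\lambda u_0$ is
$\lambda u(x,\lambda^\delta t)$, and it lies above $u$. This classical scaling
argument shows that $\supp u(t)$ is nondecreasing in $t$. If $\supp u(t)$ is
bounded, \eqref{weak} therefore gives $\|u(t)\|_1=\|u_0\|_1$. This is false for
large $t$.

Let $\delta<0$. Fix $s\ge q+1$ so large that $\beta:=s/(s+\delta)\in(1,\chi]$, and set
\[
I(t)=\int_Du_D^s\di\nu\,,\qquad
E(t)=\int_D\big|\nabla u_D^{\frac{s+\delta}p}\big|^p\di\mu\,.
\]
Testing with $u_D^{s-1}$ gives $I'=-\gamma_0E$. By comparison $u_D^q\le\gamma z$, so
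$u_D\le\gamma g_k^\sigma$ on $A_k$ for all $k\ge0$. Combine this with \eqref{sob}
applied to $u_D^{(s+\delta)/p}$. With $b_k=g_k^{\sigma(s-1)}$ we get
\begin{align*}
\int_{A_k}u_D^s\di\nu
&\le\gamma\rho(2^k)V(2^k)\min\big\{g_k^{\sigma s},(g_k^{p-1}E)^\beta\big\}\\
&=\gamma a_kb_k\min\big\{1,(E/b_k)^\beta\big\}\,.
\end{align*}
Let $\Theta(E)$ be the sum over $k$ of the right hand sides, so that
$I\le\Theta(E)$ and $\Theta$ is nondecreasing. At the times when
$2^{j-1}<E\le2^j$, we have $I\le\Theta(2^j)$ and $I'\le-\gamma_02^{j-1}$. As $I$ is
nonincreasing, these times form a set of measure at most $\gamma2^{-j}\Theta(2^j)$.
Since $\beta>1$,
\[
|\{t:E(t)>0\}|\le\gamma\sum_ka_k\sum_{j\in\mathbb Z}
\min\Big\{\frac{b_k}{2^j},\Big(\frac{2^j}{b_k}\Big)^{\beta-1}\Big\}
\le\gamma\sum_ka_k\,.
\]
If $E(t)=0$ then $u_D(t)=0$. Hence $u_D$ vanishes after a time independent of $D$,
and so does $u$.\qed

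\section{Proof of the Wiener test}\label{s:wie}

We use Lemma~\ref{l:res} in both directions. Let $V_k=V(2^k)$ and
$A_k^*=\{2^{k-1}<d<2^{k+2}\}$. Given $f$, we consider only $k$ so large that $f=0$
and $w[\kappa,f]\le\gamma g_k$ in $A_k^*$, for all $\kappa$.

\subsection{Convergence implies loss of mass}
Assume \eqref{wie}. Fix $f$ with $\int f\di\mu=1$, and let $w=w[\kappa,f]$,
$\kappa\le1$. Take a function admissible for $\capa_p(E_k)$ and truncate it to
$[0,1]$. Multiply it by a standard cutoff supported in $A_k^*$ and equal to $1$ on
$A_k$, and call the result $\varphi$. By \eqref{sob}, this increases the $p$-energy
at most by a fixed factor. Test \eqref{res} with $\varphi^p$, and use H\"older's
inequality and \eqref{cacc}:
\[
\kappa\int_{E_k}w^\sigma\di\nu
\le p\int_M\varphi^{p-1}|\nabla w|^{p-1}|\nabla\varphi|\di\mu
\le\gamma g_k^{p-1}\int_M|\nabla\varphi|^p\di\mu\,.
\]
On $A_k\setminus E_k$ we use $w\le\gamma g_k$. Thus $\kappa\int_{A_k}w^\sigma\di\nu$
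is at most $\gamma$ times the $k$-th term of \eqref{wie}, uniformly in $\kappa$.
Since $w\le z$, the integral of $\kappa w^\sigma$ over each bounded set tends to
$0$ with $\kappa$. Therefore $\Phi[\kappa,f]\to1$ as $\kappa\to0$, and \eqref{pde}
is not conservative.

\subsection{Loss of mass implies convergence}
Let $w=w[\kappa,f]$ with $\Phi[\kappa,f]>0$. For a small $\eps>0$, to be chosen, set
\[
\tau=\tau_k=\eps g_k\,,\qquad
\beta_k=\eps^{1-p}\kappa\int_{A_k^*}w^\sigma\di\nu\,,\qquad
E_k=A_k\cap\{w\le\tau_k/4\}\,.
\]
As $w^\sigma\in L^1(\nu)$, both $\sum\beta_k$ and
$\sum g_k^\sigma\nu(A_k\setminus E_k)$ converge. It remains to prove, for large $k$,
\begin{equation}\label{w0}
g_k^{p-1}\capa_p(E_k)\le\gamma\beta_k\,.
\end{equation}
The constants below do not depend on $\eps$.

We first show that $\{w<\tau\}$ fills a small part of $A_k^*$. From \eqref{flux}
with $s=p-1$ we get $\int_{A_k}w^{p-1}\di\mu\ge\gamma_0g_k^{p-1}V_k$. Since
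$w\le\gamma g_k$ in $A_k$, it follows that
\begin{equation}\label{w1}
\mu(A_k\cap\{w>\gamma_0g_k\})\ge\gamma_0V_k\,.
\end{equation}
Test \eqref{res} with $\eta^p(w+\tau)^{1-p}$, where $\eta$ is a standard cutoff of
$B_{2^{k+3}}$ in $B_{2^{k+4}}$. Dropping $f$ and using Young's inequality,
\[
\int_{B_{2^{k+3}}}|\nabla\ln(w+\tau)|^p\di\mu\le\gamma g_k^{1-p}
\Big(1+\eps^{1-p}\int_Mw^\sigma\Big(\frac\tau{w+\tau}\Big)^{p-1}\di\nu\Big)\,.
\]
The last integral tends to $0$ as $k\to\infty$, by Lemma~\ref{l:est}~i) and
dominated convergence. So for $k\ge k(\eps)$, \eqref{poi} provides $c_k\in\R$ with
\[
\int_{B_{2^{k+2}}}|\ln(w+\tau)-c_k|^p\di\mu\le\gamma V_k\,.
\]
By \eqref{w1}, $c_k\ge\ln g_k-\gamma$. On $\{w<\tau\}$ we have
$\ln(w+\tau)\le\ln g_k+\ln(2\eps)$. Hence for small $\eps$
\begin{equation}\label{w2}
\mu(A_k^*\cap\{w<\tau\})\le\gamma|\ln\eps|^{-p}V_k\,.
\end{equation}

Next we improve \eqref{w2} by a De Giorgi iteration. Let $0<s\le\tau$, and let
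$0\le\eta\le1$ be supported in $A_k^*$. Testing \eqref{res} with $\eta^p(s-w)_+$
gives
\begin{equation}\label{w3}
\int_M|\nabla(\eta(s-w)_+)|^p\di\mu
\le\gamma\tau^p\Big(\int_{\{w<s\}}|\nabla\eta|^p\di\mu+g_k^{1-p}\beta_k\Big)\,.
\end{equation}
For $j\ge0$ define $s_j=\tau(1+2^{-j})/2$ and
\[
D_j=\{(3-2^{-j})2^{k-2}<d<(3+2^{-j})2^k\}\,,\qquad
y_j=\frac{\mu(D_j\cap\{w<s_j\})}{V_k}\,.
\]
Use \eqref{w3} with $s=s_j$ and a cutoff of $D_{j+1}$ in $D_j$. By \eqref{sob},
\[
y_{j+1}\le\gamma4^{jp\chi}(y_j+\beta_k)^\chi\,.
\]
If $y_j>\beta_k$ for all $j$, then $y_{j+1}\le\gamma4^{jp\chi}(2y_j)^\chi$. This
forces $y_j\to0$, provided $y_0$ is below a fixed constant. We fix $\eps$ so that
\eqref{w2} guarantees this smallness. In every case, then, $\inf_jy_j\le\beta_k$.
With $D_\infty=\bigcap D_j$ we conclude that
\[
\mu(D_\infty\cap\{w<\tau/2\})\le\beta_kV_k\,.
\]
Finally let $\eta$ be a standard cutoff of $A_k$ in $D_\infty$. The continuous
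function $4\tau^{-1}\eta(\tau/2-w)_+$ is at least $1$ on $E_k$. By \eqref{w3}, its
$p$-energy is at most $\gamma g_k^{1-p}\beta_k$. This proves \eqref{w0}.\qed

\section{Proof of the criterion in the case $p=2$}\label{s:two}

If $M$ is parabolic, there are compactly supported cutoffs $0\le\eta_j\le1$ with
$\eta_j\to1$ and $\nabla\eta_j\to0$ in $L^2(M)$. Conservation then follows from
\eqref{weak} and \eqref{trunc}.

Otherwise let $\Gr$ be the Green operator, so that $G=\Gr f_0$. The constant $1$ is
the increasing limit of the potentials $\min(1,jG)$. By the symmetry of the Green
function, for $f_1,f_2\ge0$,
\begin{equation}\label{t1}
\Gr f_1\le\Gr f_2\quad\Longrightarrow\quad\int_Mf_1\di\mu\le\int_Mf_2\di\mu\,.
\end{equation}
Consider two equations \eqref{pde}, with parameters $(\rho_1,\sigma_1)$ and
$(\rho_2,\sigma_2)$ such that
\begin{equation}\label{t2}
\rho_1G^{\sigma_1}=\rho_2G^{\sigma_2}\,.
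\end{equation}
The two equations in the statement are related in this way. By symmetry, it is
enough to show that the first is conservative if the second is.

Let $w=w[\kappa,f]$ for the first equation. By the maximum principle,
$w\le\Gr f\le\gamma G$. Given $0<\eps<\gamma$, choose $\kappa'>0$ with
$\kappa'y^{\sigma_2}\le\kappa y^{\sigma_1}$ for $\eps\le y\le\gamma$. Let
$v=w[\kappa',f]$ for the second equation. On the set $\{w_D>v+\eps G\}$ we have
$\eps<w_D/G\le\gamma$, so by \eqref{t2}
\[
\kappa\rho_1w_D^{\sigma_1}\ge\kappa'\rho_2w_D^{\sigma_2}\ge\kappa'\rho_2v^{\sigma_2}\,.
\]
Thus $w_D-v-\eps G$ is subharmonic where it is positive, and it is negative on
$\partial D$. It follows that $w\le v+\eps G$.

Monotone convergence in the Dirichlet problems gives
$\Gr(\kappa\rho_1w^{\sigma_1})=\Gr f-w$, and the analogous identity for $v$. Hence
\[
\Gr(\kappa'\rho_2v^{\sigma_2})=\Gr f-v\le\Gr f-w+\eps G
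=\Gr(\kappa\rho_1w^{\sigma_1}+\eps f_0)\,.
\]
By Lemma~\ref{l:res} for the second equation, and by \eqref{t1},
\[
\int_Mf\di\mu=\kappa'\int_M\rho_2v^{\sigma_2}\di\mu
\le\kappa\int_M\rho_1w^{\sigma_1}\di\mu+\eps\int_Mf_0\di\mu\,.
\]
Letting $\eps\to0$ gives $\Phi[\kappa,f]=0$ for the first equation, which is
therefore conservative.\qed

\end{document}
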